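# Witt–Taylor expansions and the stable reduction of abelian covers of the projective line over a $p$-adic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a $p$-cyclic cover of the $p$-adic projective line with equidistant branch locus, Matignon attached a polynomial which describes the stable model exactly. Every root is the centre of a disc carrying a component, the radius is given by a formula, and the number of roots in the disc measures the genus. We prove a theorem of the same precision for all abelian covers and all branch loci. With $m+1$ branch points our polynomials have degree less than $10pm^3$, whatever the degree of the cover. Under Matignon's hypotheses on the branch locus they have degree at most $m(m-1)$.

## 0. Introduction

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field is algebraically closed of characteristic $p>0$. We normalize by $v(p)=1$ and $|x|=p^{-v(x)}$. We fix a complete algebraically closed extension $\mathbb K$ of $K$ with $|\mathbb K^\times|=\mathbb R_{>0}$. Its valuation ring is $\mathcal O$, its residue field is $\kappa$, and a bar denotes reduction. We put $\lambda=\zeta_p-1$, where $\zeta_p$ is a primitive $p$-th root of unity.

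Coleman [Co] asked for an efficient way to compute stable reduction. For a curve $Z^N=F(X)$ with $p\nmid N$, the answer can be read from the mutual distances of the roots of $F$ ([Bo-We], [LG-Pa]). If $p\mid N$, further components appear above discs which contain no branch point.

For $N=p$ and an equidistant branch locus, Matignon ([Ma], Théorème 3.2.2), extending work of Lehr [Le], constructed a polynomial whose roots give precisely these discs. Lehr and Matignon [Le-Ma] later found one of much lower degree. The equidistance hypothesis has since been removed in several ways:

- by successive blow-ups ([Ar], [Ar-We]);
- by algorithms for hyperelliptic curves at $p=2$ ([Fi-Ye], [Ge-Pi]);
- by an algorithm for all covers of degree $p$ [Os].

The introduction of [BBWZ] gives a recent account. When $p^2\mid N$, the closed descriptions known to us concern three branch points [Co-Mc] or particular curves.

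In this note we treat every abelian cover of $\mathbb P^1$ branched at $m+1\ge3$ points in arbitrary position. To each character $\chi$ of $p$-power order we attach an explicit polynomial $\mathcal L_\chi$ of degree $q(m-1)$, where $q$ is a power of $p$, and an explicit radius $\rho_\chi(y)$. Theorems 3.2.1 and 3.2.2 show the following.

1. Every root $y$ gives a disc $D(y,\rho_\chi(y))$ lying under a component of the stable model, and every component of positive genus arises in this way.
2. Counting roots gives the conductors of the reduced covers, and so the genera and the dual graph. The reduced covers have explicit Artin–Schreier–Witt equations.
3. One can always take $\deg\mathcal L_\chi<10pm^3$. This bound depends neither on the order of $\chi$ nor on the genus. For $Z^N=F(X)$ with $F$ as in [Ma], one can take $q\le m$ for every $N$.

For $Z^N=F(X)$ one needs $v(N)+1$ polynomials. We do not treat non-abelian covers, and we do not know whether a similar formula with $q\le m$ exists for every branch locus.

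Part 1 fixes the language and recalls the earlier constructions. Part 2 introduces the tool which replaces Matignon's $p$-Taylor expansion: we expand the Teichmüller representative of $(F(Y+T)/F(Y))^{1/p^n}$ in Witt vectors, and divide by $[\zeta]-1$ for a root of unity $\zeta$. Part 3 contains the main theorems, and Part 4 gives examples. Part 5 extends the description of the new components to a base curve of any genus.

## 1. Generalities

### 1.1. Reduction of characters

Fix $S=\{x_1,\dots,x_m,\infty\}\subset\mathbb P^1(K)$ with $m\ge2$. Let $\pi:C\to\mathbb P^1_{\mathbb K}$ be a connected Galois cover with abelian group $G$, unramified outside $S$.

By Kummer theory, a character $\chi$ of $G$ has *exponents* $\alpha_i\in\mathbb Q$, well defined modulo $\mathbb Z$, such that
$$Z_\chi=\prod_i(X-x_i)^{\alpha_i}\in\mathbb K(C),\qquad \sigma Z_\chi=\chi(\sigma)Z_\chi .$$
A *$p$-character* is a character of $p$-power order, the trivial one included. We write $\chi_p$ for the $p$-primary part of $\chi$.

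By a *disc* we mean a closed disc $\xi=D(y,\rho)\subset\mathbb K$ with $\rho>0$, identified with its Gauss norm $|\cdot|_\xi$. If $X=y+\theta t$ with $|\theta|=\rho$, its residue field is $\kappa(t)$. The points $b\in\mathbb P^1(\kappa)$ correspond to the *classes* of $\xi$: the open discs of radius $\rho$ in $\xi$ and, for $b=\infty$, the complement of $\xi$. Let $S_\xi$ be the set of classes which meet $S$. The other classes are called *free*.

Let $I_\xi\subset G_\xi$ be the inertia and decomposition groups at $\xi$. The group $I_\xi$ is a $p$-group. The residue curve at a valuation above $\xi$ is a radicial cover of a Galois cover of $\mathbb P^1_\kappa$ with group $G_\xi/I_\xi$, and these two curves have the same genus.

We call $\chi$ *étale at $\xi$* if it is trivial on $I_\xi$. It then induces a character $\bar\chi$ of the Galois group of $\kappa(t)$, with Swan conductors $\mathrm{sw}_b(\bar\chi)$. We call $\chi$ *split at $\xi$* if moreover $\bar\chi=1$. A character of order prime to $p$ is always étale, and it reduces to the Kummer character of
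$$\prod_{b\ne\infty}(t-b)^{\alpha(b)},\qquad \alpha(b)=\sum_{x_i\in b}\alpha_i.\tag{1}$$

Now let $\chi$ be a $p$-character. Put
$$s(Y,T)=\prod_i\Big(1+\frac T{Y-x_i}\Big)^{\alpha_i}\in K(Y)[[T]],\qquad r(y)=\min_i|y-x_i| .$$
For $y\notin S$, let $\rho_\chi(y)$ be the minimum of $r(y)$ and the radius of convergence of $s(y,T)$. This is the radius of the largest open disc about $y$ which misses $S$ and over which the cyclic cover defined by $\chi$ is trivial. Put $D_\chi(y)=D(y,\rho_\chi(y))$.

If $|\theta|\le\rho_\chi(y)$, then $s(y,\theta t)$ has absolute value $1$ on the open unit disc, so it lies in $1+t\mathcal O[[t]]$.

**Lemma 1.1.1.** *Let $\chi$ be a $p$-character, $\xi$ a disc of radius $\rho$, and $y$ a point of a free class of $\xi$.*

*i) If $\chi$ is étale at $\xi$, then $\rho_\chi(y)\ge\rho$.*

*ii) If $\xi\cap S=\emptyset$, then $\chi$ is split at $\xi$ if and only if $\rho_\chi(y)>\rho$.*

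*Proof.* i) Let $\mathcal A\subset\mathcal B$ be the valuation rings of $\xi$ in $\mathbb K(X)$ and of an extension to $\mathbb K(X,Z_\chi)$. Inertia is trivial, so $\mathcal B$ is a localization of an étale $\mathcal A$-algebra. For $|\theta|=\rho$ the Taylor map $\phi\mapsto\phi(X+\theta t)$ sends $\mathcal A$ into $\mathcal A[[t]]$, hence $\mathcal B$ into $\mathcal B[[t]]$. A constant multiple of $Z_\chi$ is a unit of $\mathcal B$, so $s(X,\theta t)\in\mathcal A[[t]]$. The coefficients of this series have no pole in the class of $y$, so their values at $y$ lie in $\mathcal O$.

ii) If $\rho_\chi(y)>\rho$, then $s$ converges on $\xi$ and $\chi$ is split. Conversely, let $\chi$ be split, of order $p^n$. Then $|Z_\chi^{p^n}/H^{p^n}-1|_\xi<|p^n\lambda|$ for some $H\in\mathbb K(X)$. The same inequality holds at a slightly larger disc, where $\chi$ is therefore split, by the binomial series. Apply i) to that disc. ///

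### 1.2. The stable model

The *stable model* means the stable model of the pointed curve $(C,\pi^{-1}S)$. When $S$ is the branch locus, this is the model considered in [Ma].

We use the following facts ([BPR], §4). The dual graph of the special fibre, with a leg for each marked point, embeds in the Berkovich curve $C^{an}$ as a connected $G$-stable graph $\Sigma$. This graph contains every point of positive genus. The components of the special fibre correspond to the points $\xi'\in\Sigma$ of type 2 with
$$2g(\xi')-2+\mathrm{val}(\xi')>0,$$
where val is the valence in $\Sigma$. The other points of type 2 of $\Sigma$ have genus $0$ and valence $2$.

### 1.3. The algorithms of Matignon and of Lehr–Matignon

In [Ma] the cover is $Z^p=F(X)=\prod(X-x_i)^{e_i}$, where
$$x_i\in\mathcal O,\qquad |x_i-x_j|=1\ \ (i\ne j),\qquad p\nmid e_i,\qquad p\nmid\deg F.\tag{2}$$
One approximates $F(Y+T)$ by a $p$-th power, through repeated extraction of $p$-th roots, and takes the norm of the remaining coefficient of $T$. The roots of this norm which do not specialize to branch points are centres of the components of positive genus. Their number in each disc is proportional to the genus.

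In [Le-Ma] the remainder is arranged to contain only monomials $T^L$ with $\deg F/p<L\le\deg F$. Exactly one such $L$ is a power of $p$, and its coefficient gives the polynomial. We borrow this choice of a range of degrees.

### 1.4. Witt vectors and roots of unity

The relation between Kummer and Artin–Schreier–Witt theory goes back to Sekiguchi and Suwa (see [MRT], [Da-Ng]) and to Matsuda [Mat]; see also [Pu]. For the exponential of a polynomial, Christol [Ch] and Richard [Ri 1, Ri 2] gave finite formulas for the radius of convergence, and Richard also for the index.

Richard's method rests on the structure of the Witt vectors killed by a power of Frobenius. Lemma 2.2.1 below is essentially his result, and we include a short proof. The computation with the operator $\delta$ in Proposition 2.2.2 is of the kind used for the prismatic logarithm in [Bh-Lu].

## 2. Witt–Taylor expansions

### 2.1. Definition

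We write $W$ for the $p$-typical Witt vectors and $W_k$ for those of length $k$. The Teichmüller map, Frobenius, Verschiebung and ghost components are $[\cdot]$, $\varphi$, $V$ and $\mathrm{gh}_j$. For a power series $\phi$, let $\langle\phi\rangle_L$ be the coefficient of $t^L$, taken to be $0$ if $L\notin\mathbb Z$.

Let $A$ be a ring. By successive subtraction, each $x\in W(A[[t]])$ has a unique expansion $x=\sum_{j,L\ge0}V^j[c_{j,L}t^L]$. For $\nu\in\mathbb Z[1/p]$ with $\nu\ge0$, put
$$\langle x\rangle_\nu=(c_{j,\nu p^j})_{j\ge0}\in W(A),$$
where $c_{j,L}=0$ if $L\notin\mathbb Z$. Directly from the definition,
$$\mathrm{gh}_j\langle x\rangle_\nu=\langle\mathrm{gh}_j\,x\rangle_{\nu p^j}.\tag{3}$$

The same definitions apply in $W_k$, where only $\nu\in p^{1-k}\mathbb Z$ occur. The map $x\mapsto\langle x\rangle_\nu$ is $W(A)$-linear, and
$$\langle xx'\rangle_\nu=\sum_{\nu'+\nu''=\nu}\langle x\rangle_{\nu'}\langle x'\rangle_{\nu''},\qquad \langle\varphi x\rangle_{\nu}=\varphi\langle x\rangle_{\nu/p}.$$
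These rules follow from (3) if $A$ has no $p$-torsion, and in general by functoriality.

We write $\deg x<c$ if $\langle x\rangle_\nu=0$ for all $\nu\ge c$. The Witt polynomials are isobaric, so this means that the $j$-th coordinate of $x$ is a polynomial of degree $<cp^j$ for every $j$.

Fix $k\ge1$ and a root of unity $\zeta$ with $\zeta^{p^{k-1}}=\zeta_p$. Put $\mu=[\zeta]-1$. This element is invertible in $W_k(\mathbb K)$, and $\mathrm{gh}_j\,\mu=0$ for $j\ge k$.

**Definition 2.1.1.** The *Witt–Taylor coefficients* of length $k$ of $s(Y,T)$ are the vectors
$$(a_{\nu,0}(Y),\dots,a_{\nu,k-1}(Y))=\mu^{-1}\big\langle[s(Y,T)]\big\rangle_\nu,\qquad 0<\nu\in p^{1-k}\mathbb Z,$$
the expansion being taken in $T$. They are computed recursively from
$$\sum_{i=0}^jp^i\,a_{\nu,i}^{\,p^{j-i}}=\frac{\big\langle s(Y,T)^{p^j}\big\rangle_{\nu p^j}}{\zeta^{p^j}-1},\qquad 0\le j<k.\tag{4}$$

Thus $a_{\nu,j}$ is a homogeneous polynomial of degree $\nu p^j$ in the $1/(Y-x_i)$, with coefficients in $\mathbb Q(\zeta)$. It is zero if $\nu p^j\notin\mathbb Z$.

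### 2.2. Integrality

We use two standard facts. First, for $c\in W(\mathcal O)$ the Artin–Hasse series
$$E(c,t)=\exp\Big(\sum_j\mathrm{gh}_j(c)\,t^{p^j}/p^j\Big)=1+c_0t+\cdots$$
lies in $\mathcal O[[t]]$. Second, by the Newton polygon, it takes on the open unit disc every value $1+a$ with $|a|<|c_0|$.

**Lemma 2.2.1** (cf. [Ri 1]). *If $c\in W(\mathcal O)$ and $\mathrm{gh}_j\,c=0$ for all $j\ge k$, then $c\in\mu W(\mathcal O)$.*

*Proof.* We use induction on $k$, starting from the trivial case $k=0$, $\zeta=1$.

Suppose that $|c_0|>|\zeta-1|$. Then $E(c,t)$ takes all $p^k$ values $\zeta^i$. This gives $p^k$ distinct zeros of $\log E(c,t)$, which is a nonzero polynomial of degree at most $p^{k-1}$. This is impossible, so $c_0/(\zeta-1)\in\mathcal O$.

Hence $c-\mu[c_0/(\zeta-1)]=Vc'$, with $c'\in W(\mathcal O)$ and $\mathrm{gh}_j\,c'=0$ for $j\ge k-1$. By induction $c'=\varphi(\mu)a$ with $a\in W(\mathcal O)$, and then $Vc'=\mu Va$. ///

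From now on $q\ge1$ is a power of $p$, and $\nu_0=q/p^{k-1}$.

**Proposition 2.2.2.** *Let $s\in1+t\mathcal O[[t]]$ satisfy*
$$\big|\langle s^{p^k}\rangle_L\big|<|p^k\lambda|\quad\text{for all }L\ge pq.\tag{A}$$
*Write $[s]=h+\mu z$ in $W_k(\mathbb K[[t]])$, with $\deg h<\nu_0$ and $\langle z\rangle_\nu=0$ for $\nu<\nu_0$. Then $h,z\in W_k(\mathcal O[[t]])$. The reduction $\bar s$ is a polynomial of degree $<\nu_0$, and*
$$g:=\varphi\bar z-[\bar s]^{p-1}\bar z\in W_k(\kappa[[t]])$$
*has degree $<p\nu_0$.*

*Proof.* Let $P$ be the part of degree $<pq$ of $s^{p^k}$. For $j\ge k$ put
$$\epsilon_j=(P^{p^{j-k}}-s^{p^j})/(p^j\lambda).$$
By (A) we have $\epsilon_k\in\mathcal O[[t]]$ and $\bar\epsilon_k=0$. Raising the congruence to $p$-th powers gives $\epsilon_j\in\mathcal O[[t]]$ for all $j\ge k$.

The vector $[\zeta_p]-1$ has ghost components $(\lambda,0,0,\dots)$. Therefore
$$x=[s]+\sum_{j\ge k}V^j\big(([\zeta_p]-1)[\epsilon_j]\big)\in W(\mathcal O[[t]])$$
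has ghost components $s,s^p,\dots,s^{p^{k-1}},P,P^p,\dots$. For $j\ge k$ the $j$-th one has degree $<\nu_0p^j$. By (3) and Lemma 2.2.1, $\langle x\rangle_\nu\in\mu W(\mathcal O)$ for every $\nu\ge\nu_0$.

Since $\mu V^k=0$, we may take the coordinates of index $\ge k$ of each quotient to be zero. Those of index $j<k$ with $\nu p^j\notin\mathbb Z$ vanish by (3). So $x=h+\mu z$ in $W(\mathcal O[[t]])$, where $\deg h<\nu_0$ and $h,z$ lift the vectors of the statement. This proves integrality. As $\bar\mu=0$, we get $[\bar s]=\bar h$ in $W_k$, so $\deg\bar s<\nu_0$.

The operator $\delta(x)=(\varphi x-x^p)/p$ preserves $W(\mathcal O[[t]])$. Using $\varphi\mu=(1+\mu)^p-1$, we find $\delta x=\delta h+\mu\Phi$, where
$$\Phi=\mu^{p-1}\delta z+\sum_{i=1}^{p-1}\frac1p\binom pi\mu^{i-1}\big(\varphi z-h^{p-i}z^i\big).$$
Comparing ghost components gives $\delta x=\mu V^{k-1}[\epsilon_k]$ in $W_k$. Thus $\Phi-V^{k-1}[\epsilon_k]=-\mu^{-1}\delta h$ in $W_k(\mathbb K[[t]])$. The right side has degree $<p\nu_0$, and the left side reduces to $g$. ///

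### 2.3. Existence

**Definition 2.3.1.** Let $\chi$ be a $p$-character with a choice of exponents $\alpha=(\alpha_i)$. The triple $(\alpha,k,q)$ is *admissible* if $s(y,\theta t)$ satisfies (A) whenever $y\notin S$ and $|\theta|=\rho_\chi(y)$.

**Lemma 2.3.2.** *Let $F_0\in1+t\mathcal O[[t]]$, and suppose that $\langle tF_0'/F_0\rangle_L$ is a unit. Let $n\ge1$ and $0\ne\theta\in\mathcal O$. If $F_0(\theta t)^{1/p^n}\in\mathcal O[[t]]$, then $|\theta|^L\le|p^n\lambda|$.*

*Proof.* By the theory of big Witt vectors, for any $e\in1+t\mathcal O[[t]]$ the sequence $(\langle te'/e\rangle_{Lp^j})_j$ is the ghost vector of an element of $W(\mathcal O)$. For $e=F_0$ this element $u$ is invertible, because its first coordinate is. For $e=F_0(\theta t)^{1/p^n}$ it is $p^{-n}[\theta^L]u$. Hence $c=p^{-n}[\theta^L]$ lies in $W(\mathcal O)$.

On the open unit disc, $E(c,t)^{p^n}=E(1,\theta^Lt)$ equals $1$ only at $t=0$. So $E(c,t)$ omits the value $\zeta_p$, and therefore $|c_0|\le|\lambda|$. ///

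**Proposition 2.3.3.** *The triple $(\alpha,k,q)$ is admissible in each of the following cases.*

*i) All $p^k\alpha_i$ are integers $\ge0$, and $pq>p^k\sum\alpha_i$.*

*ii) $\alpha_i=e_i/p^k$ with $e_i\in\mathbb Z$, the sum $\sum_{x_i\in\xi}e_i$ is prime to $p$ for every disc $\xi$ meeting $S$, and $pq>m$. In this case $\rho_\chi(y)<r(y)$ for all $y$.*

*iii) $1\le\alpha_i<2$ for all $i$, $p^k\ge5(m+1)$, and $\nu_0>2m$.*

*In particular, every $p$-character has an admissible triple with $q(m-1)<10pm^3$.*

*Proof.* The last assertion follows from iii), where the least choices satisfy $p^{k-1}<5(m+1)$ and $\nu_0\le2pm$.

In case i), $s^{p^k}$ is a polynomial of degree $<pq$, so (A) is clear.

In case ii), take $|\theta_0|=r(y)$ and put
$$F_0=s(y,\theta_0t)^{p^k}=\prod_i\Big(1-\frac{\theta_0t}{x_i-y}\Big)^{e_i}.$$
By the hypothesis on the $e_i$, the fraction $\bar F_0'/\bar F_0$ has a pole, so it is nonzero. Its numerator has degree $<m$. Hence $\langle tF_0'/F_0\rangle_L$ is a unit for some $L\le m$. Lemma 2.3.2 gives $|\theta/\theta_0|^m\le|p^k\lambda|<1$ when $|\theta|=\rho_\chi(y)$. The coefficient of $t^L$ in $s(y,\theta t)^{p^k}$ has absolute value at most $|\theta/\theta_0|^L$, and (A) follows.

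We turn to case iii).

**A. Notation.** Put $M=p^k$, $U=1/t$ and $u_i=\theta/(x_i-y)\in\mathcal O$. Put also $u_0=0$ and $\alpha_0=-\sum_{i\ge1}\alpha_i$. Near $U=\infty$ we have
$$s:=s(y,\theta t)=\prod_{i=0}^m(U-u_i)^{\alpha_i}.$$
Let $H=\prod_{i=0}^m(U-u_i)$. Define radii $\varepsilon_i'<\varepsilon_i<1$ by
$$|H|_{D(u_i,\varepsilon_i)}=\tfrac12,\qquad|H|_{D(u_i,\varepsilon'_i)}=\tfrac14 .$$
Since $\deg H=m+1$, we have $\varepsilon_i'/\varepsilon_i\le2^{-1/(m+1)}$.

Let $B_i$ and $B_i'$ be the open discs about $u_i$ of radii $\varepsilon_i$ and $\varepsilon_i'$. Any two $B_i$ are equal or disjoint, and so are any two $B_i'$. The complement $\Omega=\mathbb P^1\setminus\bigcup B_i$ is a connected affinoid.

We shall use Cauchy's inequality in this form: the sum of the residues of a rational form $\phi\,dU$ in the open disc of centre $u$ and radius $\varepsilon$ has absolute value at most $\varepsilon|\phi|_{D(u,\varepsilon)}$.

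**B. The function $s^M$ extends analytically to $\Omega$.** As $s\in1+t\mathcal O[[t]]$, its logarithmic derivative $\omega=\sum_{i=0}^m\alpha_i/(U-u_i)$ lies in $\mathcal O[[1/U]]$. So $H\omega\in\mathcal O[U]$, and $|\omega|_{D(u_i,\varepsilon_i')}\le4$.

Choose one index $i$ for each of the distinct discs $B_i'$, and put
$$b_{i,l}=\sum_{u_j\in B_i'}\alpha_j(u_j-u_i)^l\qquad(l\ge0).$$
Cauchy's inequality for $(U-u_i)^l\omega\,dU$ gives $|b_{i,l}|\le4\varepsilon_i'^{\,l}$. In particular $Mb_{i,0}\in\mathbb Z[1/p]\cap\mathcal O=\mathbb Z$. Also $\sum_ib_{i,0}=0$. Near $\infty$,
$$s^M=\prod_i(U-u_i)^{Mb_{i,0}}\exp\Big(-\sum_{l\ge1}\frac{Mb_{i,l}}{l\,(U-u_i)^l}\Big).$$
On $\Omega$ the $l$-th term of the sum has absolute value at most
$$\frac4M\,l\,2^{-l/(m+1)}\le\frac{4(m+1)}{M\,e\ln2}<\frac12\le|\lambda| ,$$
and these terms tend to $0$. So the formula defines an analytic function $\phi$ on $\Omega$. A power of $\phi$ agrees near $\infty$, hence on $\Omega$, with a rational function, which shows that $|\phi|=\prod_{j=0}^m|U-u_j|^{M\alpha_j}$.

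**C. The estimate.** The coefficient $\langle s^M\rangle_L$ is minus the residue at $\infty$ of $U^{L-1}\phi\,dU$. Approximate $\phi$ uniformly on $\Omega$ by rational functions with poles in $\bigcup B_i$. We have $|U|\ge\varepsilon_i$ at $D(u_i,\varepsilon_i)$, so the residue theorem and Cauchy's inequality give
$$|\langle s^M\rangle_L|\le\max_i|U^L\phi|_{D(u_i,\varepsilon_i)} .$$

Let $L\ge pq=M\nu_0\ge M(2m+1)$. In the product
$$|U^L\phi|=|U|^{L+M\alpha_0}\prod_{j\ge1}|U-u_j|^{M\alpha_j},$$
every exponent is at least $M$, and every factor is at most $1$ at $D(u_i,\varepsilon_i)$. So the product is at most $|H|^M=2^{-M}$ there. Finally $2^{-M}<1/(2M)\le|M\lambda|$, which is (A). ///

### 2.4. Specialization

We now work in characteristic $p$. Let $\mathcal E$ be the completion of $\kappa(\tau)$ at a point $b\in\mathbb P^1(\kappa)$. For $f\in W_k(\mathcal E)$ put $\mathrm{ord}\,f=\min_jp^{-j}\mathrm{ord}_bf_j$. This function is ultrametric, and
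$$\mathrm{ord}(ff')\ge\mathrm{ord}\,f+\mathrm{ord}\,f',\qquad\mathrm{ord}([c]f)=\mathrm{ord}_b\,c+\mathrm{ord}\,f,\qquad\mathrm{ord}(\varphi f)=p\,\mathrm{ord}\,f .$$

We recall the conductor formula of Schmid and Brylinski ([Br], [Ga]). Modulo $(\varphi-1)W_k(\mathcal E)$, each $f$ is congruent to a vector $f^\circ$ whose nonzero coordinates have negative order prime to $p$. If $f^\circ=0$, the Swan conductor of the equation $\varphi w-w=f$ is $0$. Otherwise it is $-p^{k-1}\mathrm{ord}\,f^\circ$, and $\mathrm{ord}\,f^\circ\ge\mathrm{ord}\,f$.

The Taylor map $\phi(\tau)\mapsto\phi(\tau+t)$ extends by continuity to $\mathcal E$, and then uniquely to separable algebraic extensions. For a Witt vector $x$ over such a field, put $\partial_\nu x=\langle x(\tau+t)\rangle_\nu$.

**Lemma 2.4.1.** *Let $\bar s,\bar z,g$ be as in Proposition 2.2.2, written in the variable $\tau$. Let $A$ be the last coordinate of $[\bar s]^{-1}\partial_{\nu_0}\bar z$. Let $\sigma$ be the Swan conductor at $b$ of $\varphi w-w=[\bar s]^{-p}g$. Then*
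$$\mathrm{ord}_b\big(A\,(d\tau)^q\big)=-q(\sigma+1)\ \text{ if }\sigma>0,\qquad\mathrm{ord}_b\big(A\,(d\tau)^q\big)>-q\ \text{ if }\sigma=0 .$$

*Proof.* Put $\epsilon=1$ if $b\ne\infty$ and $\epsilon=-1$ if $b=\infty$. We must show that $\mathrm{ord}_bA=-q(\sigma+\epsilon)$ if $\sigma>0$, and that $\mathrm{ord}_bA>-q\epsilon$ if $\sigma=0$.

For $x\in W_k(\mathcal E)$ we have
$$\mathrm{ord}\,\partial_\nu x\ge\mathrm{ord}\,x-\epsilon\nu.\tag{5}$$
Indeed, replace $t$ by $(\tau-b)t$, or by $\tau t$ if $b=\infty$. Then every coefficient of the Taylor series of $\phi\in\mathcal E$ has order at least $\mathrm{ord}_b\,\phi$, and (5) follows because the Witt polynomials are isobaric.

Write $f:=[\bar s]^{-p}g=f^\circ+\varphi c-c$ with $c\in W_k(\mathcal E)$. Then
$$\bar z=[\bar s]c+[\bar s]w^\circ,\qquad\text{where }\varphi w^\circ-w^\circ=f^\circ .$$
We treat the two terms in turn.

**A. The term $[\bar s]c$.** If $\mathrm{ord}\,c<0$, then $p\,\mathrm{ord}\,c=\mathrm{ord}(f-f^\circ)\ge\mathrm{ord}\,f$. So in all cases
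$$\mathrm{ord}([\bar s]c)\ge\min\big(\mathrm{ord}_b\,\bar s,\ \tfrac1p\mathrm{ord}\,g\big).$$

If $b\neq\infty$, then $[\bar s]c$ is integral at $b$, and so is $\partial_{\nu_0}([\bar s]c)$. Moreover $\mathrm{ord}_b\,\bar s\le\deg\bar s<\nu_0$.

If $b=\infty$, then $\mathrm{ord}([\bar s]c)>-\nu_0$. Working coordinate by coordinate, write $[\bar s]c=c_1+c_2$, where $c_1\in W_k(\kappa[\tau])$ has degree $<\nu_0$ and $\mathrm{ord}\,c_2>0$. Then $\partial_{\nu_0}c_1=0$, and $\mathrm{ord}\,\partial_{\nu_0}c_2>\nu_0$ by (5). Moreover $\mathrm{ord}_b\,\bar s\le0$.

In both cases $[\bar s]^{-1}\partial_{\nu_0}([\bar s]c)$ has order $>-\epsilon\nu_0$. This settles the case $\sigma=0$, since then $w^\circ$ is constant and $\partial_{\nu_0}[\bar s]=0$.

**B. The term $[\bar s]w^\circ$, for $\sigma>0$.** For $\nu>0$ the equation for $w^\circ$ gives the finite sum $\partial_\nu w^\circ=-\sum_{i\ge0}\varphi^i\partial_{\nu/p^i}f^\circ$. As $\partial_{\nu_0}[\bar s]=0$, we get
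$$[\bar s]^{-1}\partial_{\nu_0}([\bar s]w^\circ)=-\sum_{0<\nu\le\nu_0}\ \sum_{i\ge0}\ [\bar s]^{-1}\partial_{\nu_0-\nu}[\bar s]\cdot\varphi^i\partial_{\nu/p^i}f^\circ .$$
By (5), the term of index $(\nu,i)$ has order at least $-\epsilon\nu_0-\sigma p^{i+1-k}$. It vanishes unless $p^{i+1-k}\le\nu$. So every term has order $>-\nu_0(\sigma+\epsilon)$, except the one with $\nu=\nu_0$ and $p^i=q$.

Formula (3), applied to a lift to characteristic $0$, gives
$$\partial_{p^{1-k}}f^\circ=V^{k-1}[\gamma],\qquad\gamma=\sum_j(f^\circ_j)^{p^{k-1-j}-1}\frac{df_j^\circ}{d\tau}.$$
The exceptional term is therefore $-V^{k-1}[\gamma^q]$. The nonzero summands of $\gamma$ have orders $p^{k-1-j}\mathrm{ord}_bf^\circ_j-\epsilon$. These are distinct, because $p\nmid\mathrm{ord}_bf_j^\circ$. Hence $\mathrm{ord}_b\gamma=-\sigma-\epsilon$, and $\mathrm{ord}_bA=-q(\sigma+\epsilon)$. ///

## 3. Witt–Taylor expansions and stable reduction

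### 3.1. Notation

Choose integral elements $\beta_1,\dots,\beta_m\in K$ such that every nonempty subsum is a unit. For instance, take their reductions linearly independent over $\mathbb F_p$. Put
$$Q(Y)=\prod_i(Y-x_i),\qquad\eta(Y)=\sum_i\frac{\beta_i}{Y-x_i}.$$

For each $p$-character $\chi$ choose an admissible triple $(\alpha,k,q)$, and define
$$\mathcal L_\chi(Y)=Q(Y)^q\big(a_{\nu_0,k-1}(Y)+\eta(Y)^q\big)\in K(\zeta)[Y].$$
For $\chi=1$ we may take $\alpha=0$ and $k=q=1$, so that $\mathcal L_1=Q\eta$.

For a disc $\xi$ we put
$$d_\chi(\xi)=\frac1q\,\#\{\text{roots }y\notin S\text{ of }\mathcal L_\chi\text{ with }D_\chi(y)=\xi\},$$
roots being counted with multiplicity. We call $\xi$ a *root disc* if $d_\chi(\xi)>0$ for some $\chi$.

### 3.2. Stable reduction

We begin with a single character.

**Theorem 3.2.1.** *Let $\chi$ be a $p$-character. The polynomial $\mathcal L_\chi$ has degree $q(m-1)$ and has no root in $S$. Let $y\notin S$, let $\xi=D_\chi(y)$, and write $X=y+\theta t$ with $|\theta|=\rho_\chi(y)$.*

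*i) The radius is given by*
$$\frac1{\rho_\chi(y)}=\max\Big(\frac1{r(y)},\ \max_{\nu_0\le\nu<p\nu_0,\ 0\le j<k}|a_{\nu,j}(y)|^{1/(\nu p^j)}\Big).$$

*ii) The character $\chi$ is étale at $\xi$, and $\bar\chi$ is unramified outside $S_\xi$. Let $\bar s$ be the reduction of $s(y,\theta t)$, and put*
$$\tilde z=\sum_{\nu_0\le\nu<p\nu_0}\ \sum_{j<k}V^j\Big[\,\overline{a_{\nu,j}(y)\theta^{\nu p^j}}\;t^{\nu p^j}\Big].$$
*Then $\bar\chi$ is the character of the equation $\varphi w-w=[\bar s]^{-p}g$, where $g$ is the part of degree $<p\nu_0$ of $-[\bar s]^{p-1}\tilde z$. If $\xi\cap S=\emptyset$, this equation is $\varphi w-w=-\tilde z$, and $\bar\chi\ne1$.*

*iii) Each class $b\in S_\xi$ contains exactly $q\big(|S\cap b|-1-\mathrm{sw}_b(\bar\chi)\big)$ roots of $\mathcal L_\chi$, and*
$$d_\chi(\xi)=\sum_{b\in S_\xi}\big(1+\mathrm{sw}_b(\bar\chi)\big)-2 .$$

*Proof.* Write $s=s(y,\theta t)=\prod(1-u_it)^{\alpha_i}$ with $u_i\in\mathcal O$. Let $[s]=h+\mu z$ and $g$ be as in Proposition 2.2.2. For $\nu\ge\nu_0$ the coordinates of $\langle z\rangle_\nu$ are the $a_{\nu,j}(y)\theta^{\nu p^j}$, so these lie in $\mathcal O$. Since $\varphi\bar z$ has no term of degree $<p\nu_0$, the vector $g$ is the one described in ii).

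**A. The reduction of $\chi$.** Identify the function field of the cyclic cover defined by $\chi$ with $\mathbb K(t,s)$. The supremum norm on bounded power series defines a valuation $\xi'$ of this field above $\xi$.

A nonzero element of $\mathbb K[t,s]$ has finitely many zeros in the open unit disc, so its norm is attained by one of its coefficients. On $\mathbb K[t,s]\cap\mathcal O[[t]]$, coefficientwise reduction therefore agrees with reduction at $\xi'$. The coordinates of $z=\mu^{-1}([s]-h)$ lie in this ring.

Let $\sigma\in G_\xi$. As $h\in W_k(\mathcal O[t])$, we have
$$\sigma z-z=\mu^{-1}([\chi(\sigma)]-1)[s],$$
and this vector is integral at $\xi'$. Its first coordinate shows that $|\chi(\sigma)-1|\le|\zeta-1|$, so $\chi(\sigma)=\zeta^c$ for an integer $c\ge0$. Now $\mu^{-1}([\zeta^c]-1)=1+[\zeta]+\dots+[\zeta]^{c-1}$ reduces to $c$. Hence $w=[\bar s]^{-1}\bar z$ satisfies
$$\sigma w=w+c,\qquad\varphi w-w=[\bar s]^{-p}g .$$
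If $\sigma\in I_\xi$, this forces $p^k\mid c$. So $\chi$ is étale at $\xi$, and $\bar\chi$ is as stated.

The zeros of the polynomial $\bar s$ are among the $1/\bar u_i$, so $\bar\chi$ is unramified outside $S_\xi$. If $\xi\cap S=\emptyset$, then all $\bar u_i$ vanish and $\bar s=1$. In that case $\bar\chi\ne1$ by Lemma 1.1.1 ii), and so $\mathrm{sw}_\infty(\bar\chi)>0$. This proves ii).

**B. The radius.** The integrality of the $a_{\nu,j}(y)\theta^{\nu p^j}$ gives the inequality $\ge$ in i). Equality is clear if $\rho_\chi(y)=r(y)$. Otherwise $\xi\cap S=\emptyset$, so $\bar\chi\ne1$ and $\tilde z\ne0$. Then one of the $a_{\nu,j}(y)\theta^{\nu p^j}$ with $\nu_0\le\nu<p\nu_0$ is a unit, and equality holds again.

**C. The reduction of $\mathcal L_\chi$.** We have $s(y+\theta\tau,\theta t)=s(\tau+t)/s(\tau)$ in $\mathbb K[[\tau,t]]$. Also $h(\tau+t)$ has degree $<\nu_0$ in $t$. Taking Teichmüller representatives and applying $\mu^{-1}\langle\cdot\rangle_{\nu_0}$ in the variable $t$, we obtain
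$$\big(\theta^{\nu_0p^j}a_{\nu_0,j}(y+\theta\tau)\big)_{j<k}=[s(\tau)]^{-1}\langle z(\tau+t)\rangle_{\nu_0}.$$
So the rational function $\theta^qa_{\nu_0,k-1}(y+\theta\tau)$ lies in $\mathcal O[[\tau]]$. Its product with $\prod(1-u_i\tau)^q$ is a polynomial. It therefore has Gauss norm at most $1$, and its reduction is the function $A$ of Lemma 2.4.1.

The form $\eta\,dY$ reduces at $\xi$ to
$$\bar\eta=\sum_{b\in S_\xi,\ b\ne\infty}\Big(\sum_{x_i\in b}\bar\beta_i\Big)\frac{d\tau}{\tau-b}.$$
This is zero if $\xi\cap S=\emptyset$. Otherwise it has a simple pole at every point of $S_\xi$, including $\infty$.

Put $\Lambda=\mathcal L_\chi/Q^q$. Then $\Lambda\,(dY)^q$ reduces to $A\,(d\tau)^q+\bar\eta^{\,q}$. Let $b\in S_\xi$ and apply Lemma 2.4.1. If $\mathrm{sw}_b(\bar\chi)>0$, the first summand has the larger pole at $b$. If $\mathrm{sw}_b(\bar\chi)=0$, then $\xi$ meets $S$ by step A, and the second summand has the larger pole. In both cases
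$$\mathrm{ord}_b\big(A\,(d\tau)^q+\bar\eta^{\,q}\big)=-q\big(1+\mathrm{sw}_b(\bar\chi)\big).\tag{6}$$
In particular the reduction is nonzero, so $|\Lambda|_{D_\chi(y)}=\rho_\chi(y)^{-q}\ge r(y)^{-q}$ for every $y\notin S$.

**D. Counting the roots.** The function $\Lambda$ is homogeneous of degree $q$ in the $1/(Y-x_i)$. So the poles of $\Lambda\,(dY)^q$ lie in $S$ and have order at most $q$. If the order of the pole at some $x\in S$ were less than $q$, then $r(y)^q|\Lambda|_{D_\chi(y)}$ would tend to $0$ as $y\to x$, contrary to step C. So all these orders equal $q$. This says that $\mathcal L_\chi$ has degree $q(m-1)$ and no root in $S$.

The order at $b$ of the reduction of $\Lambda\,(dY)^q$ is its number of zeros minus its number of poles in the class $b$. Thus (6) gives the first formula in iii). Subtracting from $q(m-1)$, we find
$$q\Big(\sum_{b\in S_\xi}\big(1+\mathrm{sw}_b(\bar\chi)\big)-2\Big)$$
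roots in the free classes.

It remains to see that $D_\chi(y')=\xi$ exactly when $y'$ lies in a free class. The condition is clearly necessary. If it holds, then $\rho_\chi(y')\ge\rho_\chi(y)$ by step A and Lemma 1.1.1 i). A strict inequality would make the cover trivial over a larger open disc which misses $S$ and contains $y$, and this is impossible. ///

Let $\mathcal V_0$ be the set of discs $D_\chi(y)$, where $\chi,\psi$ are $p$-characters, $y$ is a root of $\mathcal L_\psi$, and $\rho_\chi(y)\ge\rho_\psi(y)$. It contains the root discs. Let $\mathcal V$ be obtained from $\mathcal V_0$ by adding, for any two of its discs, the smallest disc containing both. Let $\Gamma$ be the subtree of the Berkovich line spanned by $S$ and the root discs.

**Theorem 3.2.2.** *Let $\pi:C\to\mathbb P^1$ be any abelian cover unramified outside $S$.*

*i) The stable model is the normalization, in the function field of $C$, of the semistable model of $\mathbb P^1$ whose components correspond to the discs of $\mathcal V$.*

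*ii) One has $\Sigma=\pi^{-1}(\Gamma)$. This graph is obtained from $G\times\Gamma$ by identifying $(\sigma,\xi)$ with $(\sigma',\xi)$ whenever $\sigma G_\xi=\sigma'G_\xi$.*

*iii) Let $\xi$ be a disc of radius $\rho$, and let $y$ lie in a free class. A character $\chi$ is étale at $\xi$ if and only if $\rho_{\chi_p}(y)\ge\rho$. The sum of the genera of the residue curves above $\xi$ is*
$$\frac12\sum_\chi\big(d_{\chi_p}(\xi)-\#\{b\in S_\xi:\ \bar\chi\text{ is unramified at }b\}\big),$$
*where $\chi$ runs over the characters which are étale and not split at $\xi$.*

*iv) Every component of positive genus lies above a root disc. If $\xi\cap S=\emptyset$, the sum in iii) equals $\frac12\sum_{\chi}d_{\chi_p}(\xi)$, taken over all characters of $G$. In particular the components above a root disc which misses $S$ have positive genus. They have $p$-rank zero.*

*Proof.*

**A. Genera.** The criterion in iii) follows from Lemma 1.1.1 and Theorem 3.2.1 ii). Together with (1), these also show that every reduced character at $\xi$ is unramified outside $S_\xi$.

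Put $H=G_\xi/I_\xi$. By the conductor–discriminant formula, a residue curve above $\xi$ has genus $\frac12\sum(\deg\mathfrak f(\bar\chi)-2)$, where $\bar\chi$ runs over the nontrivial characters of $H$ and $\mathfrak f$ is the conductor. There are $[G:G_\xi]$ such curves, and each $\bar\chi$ comes from $[G:G_\xi]$ characters $\chi$ of $G$. For each of these $\chi$ we have $\xi=D_{\chi_p}(y)$ and $\mathrm{sw}_b(\bar\chi)=\mathrm{sw}_b(\bar\chi_p)$. Theorem 3.2.1 iii) now gives the formula in iii), and with it the first assertion of iv).

Suppose that $\xi\cap S=\emptyset$. Then $H$ is the group of an abelian étale cover of $\mathbb A^1_\kappa$. So $H$ is a $p$-group and this cover is totally ramified at $\infty$. Moreover $d_{\chi_p}(\xi)=0$ unless $\chi$ is étale and not split at $\xi$. This gives the formula in iv). The $p$-rank is zero by the Deuring–Shafarevich formula.

**B. The graph.** The image $\Gamma'=\pi(\Sigma)$ is a finite tree containing $S$, and $\Sigma=\pi^{-1}(\Gamma')$ because $\Sigma$ is $G$-stable. A root disc either lies on the tree spanned by $S$, or lies under a point of positive genus. Hence $\Gamma\subset\Gamma'$.

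Conversely, let $\xi\notin S$ be an end of $\Gamma'$. It is a disc which misses $S$. By step A, a residue curve above $\xi$ has a single point above $\infty$, so the points of $\Sigma$ above $\xi$ have valence $1$. By stability they have positive genus, so $\xi$ is a root disc. Thus $\Gamma'=\Gamma$. Lifting the tree $\Gamma$ to $\Sigma$ gives the description in ii).

**C. The components.** Let $\xi\in\Gamma$ be a disc, let $T_\xi\supset S_\xi$ be the set of its directions in $\Gamma$, and let $\xi'$ lie above $\xi$. The reduced cover is étale outside $T_\xi$, so the Riemann–Hurwitz formula reads
$$2g(\xi')-2+\mathrm{val}(\xi')=|H|\,(|T_\xi|-2)+\sum_{\bar\chi\in\widehat H}\ \sum_b\mathrm{sw}_b(\bar\chi).\tag{7}$$
We must show that this is positive exactly when $\xi\in\mathcal V$.

If $|T_\xi|=1$, then $\xi$ is a root disc and (7) is positive, by step B.

If $|T_\xi|\ge3$, then (7) is positive. If moreover $|S_\xi|\ge3$, then $d_1(\xi)>0$. If $|S_\xi|=2$, then a free class contains a root $y$, and $\xi=D_1(y)$. If $|S_\xi|=1$, then $\xi$ is the smallest disc containing two root discs. In each case $\xi\in\mathcal V$.

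Let $|T_\xi|=2$. Then $\xi\in\mathcal V$ if and only if $\xi\in\mathcal V_0$. Also (7) is positive if and only if some $p$-character is étale and not split at $\xi$. There are two cases.

- Suppose that $\xi$ meets $S$. By Theorem 3.2.1 iii), the condition says that $\xi$ is a root disc. No free class contains a root disc, so this is equivalent to $\xi\in\mathcal V_0$.
- Suppose that $\xi$ misses $S$. Then $\xi$ strictly contains a root disc $D_\psi(y)$, with $y$ a root of $\mathcal L_\psi$. The condition says that $\xi=D_\chi(y)$ for some $p$-character $\chi$, which again is equivalent to $\xi\in\mathcal V_0$.

So the components of the stable model are the valuations above $\mathcal V$, and i) follows. ///

**Remark 3.2.3.**

i) All the data in the theorem are explicit. The radii give $I_\xi$. The root counts of Theorem 3.2.1 iii), with (1), give the ramification of each $\bar\chi$. This gives $G_\xi$, since $\bar\chi=1$ exactly when $\bar\chi$ is everywhere unramified. The discs of $\mathcal V$ are defined over a finite extension of $K$.

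ii) The functions $\rho_\chi$ and $d_\chi$ depend only on $\ker\chi$. One polynomial for each cyclic $p$-quotient of $G$ therefore suffices.

iii) If $\rho_\chi(y)<r(y)$ for all $y$, as in Proposition 2.3.3 ii), the term $\eta^q$ may be omitted from $\mathcal L_\chi$. Indeed $\bar\eta=0$ throughout the proof of Theorem 3.2.1.

### 3.3. The field of stable reduction

The following statement extends to all abelian covers the bound on wild monodromy obtained in [Le-Ma] for equidistant $p$-cyclic covers.

**Corollary 3.3.1.** *Suppose that $g(C)\ge2$, and that the cover and the action of $G$ are defined over $K$. Let $K'/K$ be a finite extension over which all points of $C$ above the roots of the $\mathcal L_\chi$ are rational. Then $C$ has stable reduction over a tamely ramified extension of $K'$.*

*Proof.* The Galois group of the minimal extension giving stable reduction acts faithfully on the stable reduction ([Li], Theorem 10.4.44). So it suffices to show that an element $\gamma$ of the wild inertia group of $K'$ acts trivially on each component.

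Every $\xi\in\mathcal V$ has a free class $b$ containing a root $y$. So $\gamma$ fixes $\xi$, and fixes the points $b$ and $\infty$ of its residue line. It acts on this line with $p$-power order, hence trivially.

The cover $C/I_\xi\to\mathbb P^1$ is trivial over $b$, by Lemma 1.1.1. Each sheet contains a $K'$-point, so it is stable under $\gamma$. Thus $\gamma$ preserves each residue curve of $C/I_\xi$ above $\xi$. It acts there as a covering transformation fixing an unramified point, hence trivially. The residue curves of $C$ are radicial over these. ///

## 4. Examples

### 4.1. The equidistant case

Let $C$ be the curve $Z^{p^n}=F(X)$, with $F$ as in (2), and let $q$ be the largest power of $p$ not exceeding $m$. For $1\le k\le n$, Proposition 2.3.3 ii) applies to the character of $F^{1/p^k}$. We obtain $n$ polynomials of degree $q(m-1)$, in which $\eta$ may be omitted.

Every root gives a component of positive genus. By Theorem 3.2.2 iv), the genera add up to $(p^n-1)(m-1)/2=g(C)$. So the Jacobian has potentially good reduction, of $p$-rank zero.

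For $n=1$ the discs attached to the roots are pairwise disjoint or equal, so they are ends of the tree. We recover the conclusions of [Ma], Théorème 3.2.2.

If $m<p$, then $q=1$ and (4) gives $a_{\nu_0,k-1}=F'/(p^k\lambda F)$. Lehr's rule, that the centres are the zeros of $F'/F$, thus holds for every $n$.

### 4.2. The curves $Z^{2^n}=F(X)$ with $F$ cubic

Let $p=2$, and let $F$ be a cubic with three roots satisfying (2), so that $q=2$. Put $c(Y)=\langle(F(Y+T)/F(Y))^{1/2}\rangle_3$. For $k=1$, formula (4) gives
$$a_{2,0}=\frac{F'^2-2FF''}{16F^2},\qquad a_{3,0}=-\frac c2 .$$
For $k\ge2$ put $i=\zeta^{2^{k-2}}$, a square root of $-1$. The coefficients which occur in Theorem 3.2.1 are
$$a_{\nu_0,k-2}=\frac{F'}{2^k(i-1)F},\qquad a_{\nu_0,k-1}=\frac{(2^{k-1}-i)F'^2-2^kFF''}{2^{2k+2}F^2},\qquad a_{3\nu_0/2,\,k-1}=-\frac c{2^k}.$$
So $n$ quartic polynomials describe this curve of genus $2^n-1$.

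**A. The curve $Z^4=1+X^2+X^3$.** For $k=1$ the quartic is $-3Y^4-4Y^3-12Y-4$. A root $y_1$ has valuation $1/2$, and $v(c(y_1))=-1$. The disc is $v(X-y_1)\ge2/3$.

For $k=2$ the quartic is $-(6+9i)Y^4-(8+12i)Y^3-4iY^2-24Y-8$. A root $y_2$ has valuation $3/4$, with $v(F'(y_2))=3/2$ and $v(c(y_2))=-1$. The disc is $v(X-y_2)\ge1$. The reduced equation there is $\varphi w-w=-(at,a't^3)$ with $aa'\ne0$.

The two discs are disjoint. The first carries a component of genus $1$, and the second a component of genus $2$.

**B. The curve $Z^{2^n}=1+X^3$.** For each $k$, all four roots lie in the disc $v(X)\ge(k+1)/3$, which is the disc attached to the root $0$. It carries $2^{k-1}$ elliptic curves. These discs are nested, so for $n\ge2$ components of positive genus also occur away from the ends of the tree.

### 4.3. A branch locus which is not equidistant

Let $p=2$ and $Z^2=F(X)=X(X-1)(X-a)$, with $v(a)>4$. By Proposition 2.3.3 i) we may take $k=1$ and $q=2$. Then
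$$16\,\mathcal L_\chi=-3Y^4+4(1+a)Y^3-6aY^2+a^2+16(F\eta)^2 .$$
Two roots have valuation $2$, and two have valuation $v(a)-2$. They give the discs $v(X)\ge2$ and $v(X)\ge v(a)-2$. These carry two rational components which form a cycle.

Without the term in $\eta$, three roots would have valuation $(2v(a)-2)/3$ and would correspond to no component. So that term is needed in general.

## 5. Cyclic covers of a curve of any genus

Section 5 of [Ma] considers $p$-cyclic covers of a curve with good reduction and equidistant branch locus, one formal fibre at a time. Our construction applies in the same way to any base curve and any degree $p^n$.

Let $Z^{p^n}=F$ define a cyclic cover of a smooth projective curve $C_0$, with Kummer character $\chi$. Let $X$ be a rational function on $C_0$ which identifies an open set $B\subset C_0^{an}$ with the open unit disc. Assume that $F$ has no zero or pole in $B$, and scale it so that $F\in\mathcal O[[X]]^\times$. Assume that the cover is not trivial over $B$.

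Put $s(Y,T)=(F(Y+T)/F(Y))^{1/p^n}$ and $k=n$, and define the $a_{\nu,j}$ by (4). They are polynomials in the $F^{(i)}/F$, hence rational functions on $C_0$. For $y\in B$ let $\rho(y)<1$ be the radius of convergence of $s(y,T)$.

**Theorem 5.0.1.** *Suppose that $\rho(y)^{pq}<|p^n\lambda|$ for all $y\in B$. This holds for every large enough $q$. If $d\bar F/\bar F$ is nonzero and vanishes to order $m_0-1$ at $0$, it holds as soon as $pq>m_0$.*

*Then $\rho(y)$ is given by the formula of Theorem 3.2.1 i), without the term $1/r(y)$. The discs in $B$ at which $\chi$ is étale and not split are the $D(y,\rho(y))$. At such a disc, $\bar\chi$ is the character of $\varphi w-w=-\tilde z$, and the disc contains exactly $q(\mathrm{sw}_\infty(\bar\chi)-1)$ zeros of $a_{\nu_0,n-1}$.*

Applied to $F^{1/p},\dots,F^{1/p^n}$, this finds all components of positive genus above $B$, and every zero in $B$ gives one.

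*Proof.* Suppose that $d\bar F/\bar F$ has order $m_0-1$. Lemma 2.3.2, applied to $F(y+t)/F(y)$, gives $\rho(y)^{m_0}\le|p^n\lambda|$. So the hypothesis holds when $pq>m_0$.

In general it suffices to show that $\sup_B\rho<1$. Some coefficient $s_L(Y)$ of $s(Y,T)$ has supremum $c>1$ on $B$. It is bounded on $B$, and has finitely many zeros $y_1,\dots,y_d$ there, counted with multiplicity. If $|y-y_i|<\rho(y)$ for some $i$, then $\rho(y)=\rho(y_i)$. Otherwise $c\,\rho(y)^d\le|s_L(y)|\le\rho(y)^{-L}$, so $\rho(y)\le c^{-1/(L+d)}$.

Under the hypothesis, $s(y,\theta t)$ satisfies (A) for $|\theta|=\rho(y)$, because $F$ has integral coefficients. On a closed disc in $B$, every rational function on $C_0$ is a quotient of convergent series in $X$. So the Taylor map preserves the valuation ring of that disc in $\mathbb K(C_0)$, and the proof of Lemma 1.1.1 applies.

Steps A and B of the proof of Theorem 3.2.1, in the case $\xi\cap S=\emptyset$, now apply with $\mathbb K(C_0)$ in place of $\mathbb K(X)$. They give the assertions on $\rho(y)$ and $\bar\chi$.

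Finally, the first identity of step C shows that the convergent series $\theta^qa_{\nu_0,n-1}(y+\theta\tau)$ is integral and reduces to $A$. By Lemma 2.4.1, $A$ is a polynomial of degree $q(\mathrm{sw}_\infty(\bar\chi)-1)$. Weierstrass preparation gives the number of zeros. ///
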